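\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\tv}{\mathop{\mathrm{TV}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hd}{\hat\delta}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}

\begin{document}

\title{Global Entropy Solutions on Networks:\\ a Glimm--Lax Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Genuinely nonlinear $2\times2$ conservation laws on an arbitrary finite network are shown to have entropy solutions for all times, when the data are small in $\Lp\infty\cap\Lp2$ and the nodes produce no entropy. This applies to barotropic gas networks with the energy conserving coupling.
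\end{abstract}

\section{Introduction}

Conservation laws on networks describe pipelines, canals and layered fluids; see the surveys~\cite{BCGHP,GH}. The basic existence results~\cite{CG,CHS} concern one junction of half lines and data of small total variation. When there are several nodes, these results can be applied locally and restarted. Each restart, however, multiplies the bound on the total variation by a constant, so that data of size $\theta$ give a solution only up to a time of order $|\log\theta|$.

In this paper we construct solutions for \emph{all times}, on \emph{any} finite network, and from small data that need not have bounded variation.

The model case is a barotropic gas. In each pipe $e$, of section $A_e$, the density $\rho$ and the velocity $v$ satisfy
\begin{equation}\label{eq:gas}
\left\{\begin{array}{l}
\partial_t\rho+\partial_x(\rho v)=0\\[2pt]
\partial_t(\rho v)+\partial_x\big(\rho v^2+p(\rho)\big)=0 .
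\end{array}\right.
\end{equation}
At each node $a$ we impose
\begin{equation}\label{eq:bern}
\left\{\begin{array}{l@{\qquad}l}
\sum \nu\,A_e\,\rho v=c_a & \mbox{mass balance,}\\[4pt]
B=\frac12v^2+P'(\rho)\ \mbox{ is the same at all the ends} & \mbox{Bernoulli condition.}
\end{array}\right.
\end{equation}
Here the sum runs over the pipe ends that meet at $a$, with $\nu=1$ at a left end and $\nu=-1$ at a right end. The constant $c_a$ is a given supply, and $P''=p'/\rho$. Unlike the equality of the pressures or of the momentum fluxes, these conditions do not create energy~\cite{Reigstad,HHW}.

The obstacle to global existence is visible on two nodes joined by three equal pipes, with the gas at rest. To first order, a pressure wave of size $1$ that hits a node is scattered into three waves of sizes $-1/3$, $2/3$ and $2/3$. The sum of the squares is preserved, but the sum of the moduli is multiplied by $5/3$, and every scattered wave reaches a node again. No weights can compensate for this. Indeed, suppose that each of the six directed pipes carries a positive weight, and that no scattering increases the weighted sum of the moduli. Adding the six inequalities gives $5/3\le1$.

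Accordingly, the global $\BV$ results on domains with several nodes rely on waves being damped or escaping to infinity. Dissipative feedbacks are considered in~\cite{CEGGP} on an interval and in~\cite{CDGM} on a star. Pipes of varying section are treated in~\cite{CM}, and fluids with two phase interfaces in~\cite{ABCD1,ABCD2}, under conditions on the jumps in the medium. Compensated compactness reaches large data~\cite{Holle}, but it yields at the nodes the mass balance and inequalities for weak traces of entropy fluxes, rather than~\eqref{eq:bern}. The recent paper~\cite{BCH} deals with bounded solutions of scalar equations coupled only through the boundary. In the absence of nodes, small bounded data are covered by the theorem of Glimm and Lax~\cite{GL,BCM}. As far as we know, global existence for~\eqref{eq:gas}--\eqref{eq:bern} was open even on the network above, and even for smooth data close to rest.

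\medskip

We first state our result for this model. It follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:appl}, which are given in Section~\ref{sec:main} for general systems.

\begin{theorem}\label{thm:intro}
Let $p$ be smooth, with $p'>0$ and $(\rho p)''>0$. On a finite network of bounded pipes, fix a subsonic solution of~\eqref{eq:gas}--\eqref{eq:bern} that is constant in each pipe. Consider initial data at a sufficiently small $\Lp\infty$ distance $\theta$ from it. Then:
\begin{enumerate}
\item there is an entropy solution of~\eqref{eq:gas} for all $t\ge0$, whose traces satisfy~\eqref{eq:bern};
\item its $\Lp\infty$ distance from the steady flow never exceeds $C\theta^{2/3}$;
\item its total variation at time $t>0$ is at most $C\max\{1,1/t\}$.
\end{enumerate}
\end{theorem}

Our handling of the nodes resembles the treatment of interfaces by Colombo, Guerra and Schleper~\cite{CGS}, who study the incompressible limit of a droplet surrounded by a gas. They use front tracking without nonphysical waves and adapt the measure of the waves to the interface. In their Glimm functional, a front that approaches the droplet weighs enough to pay for all the fronts that it will generate there. They then pass to the limit in the interface conditions by bounding the variation along vertical lines. (For weights at a single boundary, see also~\cite{Amadori}.) We use similar weights, and their argument for the traces, at each node.

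In~\cite{CGS} the scattered waves eventually leave for infinity, whereas here they come back. We therefore use the weighted functional only for a time shorter than the transit time of an edge. During this time the bounds on the variation and on the amplitude both deteriorate by a fixed factor, and two mechanisms restore them.

First, rarefactions spread while they run along an edge, as in~\cite{GL}. The waves that reach the next node then have total variation below a constant which does not depend on what was emitted. This constant is not small, but the interactions are of third order in Riemann coordinates, so small amplitude is enough to control them.

Second, the same spreading gives a one sided Lipschitz estimate. It bounds the amplitude in terms of the $\Lp2$ norm, which the nodes do not increase. The use of a one sided estimate together with an integral bound is borrowed from the theory of the Cauchy problem~\cite{GL,BCM}.

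\medskip

Section~\ref{sec:main} contains the assumptions, the estimates on one time step, the global theorem and its consequences. All proofs are in Section~\ref{sec:TD}.

\section{Global Solutions on a Network}\label{sec:main}

A \emph{network} $\Gamma$ consists of finitely many edges $e$, each a copy of $[0,\ell_e]$ or of $[0,+\infty[$, whose ends are grouped into nodes $a$. Loops, multiple edges and nodes with only one end are allowed. We write $d$ for the path distance. On each edge we consider
\begin{equation}\label{eq:cl}
\partial_tu+\partial_xf_e(u)=0,\qquad u\in\R^2,
\end{equation}
near a state $\bar u_e$, under the following assumption.
\begin{description}
\item[(F)] $f_e$ is smooth, $Df_e(\bar u_e)$ has real nonzero eigenvalues $\bar\lambda_1<\bar\lambda_2$, and both characteristic fields are genuinely nonlinear.
\end{description}
We identify $u$ with its Riemann coordinates $w=(w_1,w_2)$. They are chosen so that $w(\bar u_e)=0$, only $w_i$ varies along the $i$-rarefaction curves, and $\partial_{w_i}\lambda_i>0$. We set $|w|=\max\{|w_1|,|w_2|\}$ and usually omit the index $e$. Fix $0<\check\lambda\le1\le\hat\lambda$ such that $2\check\lambda\le|\bar\lambda_i|\le\hat\lambda/2$ on all edges.

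A \emph{channel} is a pair $(e,i)$, oriented by the sign of $\bar\lambda_i$. It \emph{leaves} a node at one end of $e$ and \emph{arrives} at a node at the other end; on a half line only one of these occurs. The vector $\wout_a$ collects the traces of $w_i$ in the channels leaving $a$, and $\win_a$ collects those in the channels arriving at $a$. The condition at the node is
\begin{equation}\label{eq:node}
\wout_a=G_a(\win_a).
\end{equation}
\begin{description}
\item[(G)] Each $G_a$ is smooth near the origin and $G_a(0)=0$.
\end{description}

\begin{definition}\label{def:sol}
Let $I$ be $[0,T]$ or $[0,+\infty[$. An \emph{entropy solution} with datum $w^o$ is a bounded map $w\in\mathbf{C}^0(I;\Lp1_{\mathrm{loc}}(\Gamma;\R^2))$ with $w(0)=w^o$ such that:
\begin{enumerate}
\item for every bounded interval $J$ in an edge, $\tv(w(t);J)$ is locally bounded for $t>0$;
\item on each edge, $u$ is a weak solution of~\eqref{eq:cl} and its jumps are Lax shocks;
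\item for a.e.~$t$, the traces of $w(t)$ satisfy~\eqref{eq:node} at all nodes.
\end{enumerate}
\end{definition}

We shall use a classical fact~\cite[Chapters~4 and~8]{Dafermos}. Let $(\eta,q)$ be a smooth entropy pair with $D^2\eta(\bar u_e)>0$. For weak solutions in $\BV_{\mathrm{loc}}$ with values in a small neighbourhood of $\bar u_e$, depending on $\eta$, the Lax condition is equivalent to $\partial_t\eta+\partial_xq\le0$.

The total variation is measured at the scale $T$ of a time step by
\[
\mathcal V_T(w)=\sup_{|J|\le T}\tv(w;J),\qquad
\mathcal A_T(w)=\sum_{(e,i)}\tv(w_i;J_{e,i}).
\]
Here $J$ ranges over the open intervals contained in an edge. The sum is over the channels that arrive at a node, and $J_{e,i}$ is the open interval of length $2\hat\lambda T$ adjacent to the end of arrival. Fix $T_*\in\left]0,1\right]$ such that all edges are longer than $20\hat\lambda T_*$.

\begin{theorem}\label{thm:step}
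Let {\bf(F)} and {\bf(G)} hold. There are a constant $C_*\ge1$ and, for every $M\ge1$, a number $\delta_M>0$ with the following property. Let $0<T\le T_*$ and $0<\delta\le\delta_M$, and let $w^o$ have compact support, with
\[
\|w^o\|_{\Lp\infty}\le\delta,\qquad \mathcal V_T(w^o)\le M .
\]
Then there is a compactly supported entropy solution on $[0,T]$ with datum $w^o$ such that:
\begin{enumerate}
\item\label{it:rough} $\|w(t)\|_{\Lp\infty}\le C_*\delta$ and $\mathcal V_T(w(t))\le C_*M$ for all $t$;
\item\label{it:lip} for $|J|\le T$, for all $t,t'$ and for a.e.~$x,x'$ in the same edge,
\[
\int_J|w(t,y)-w(t',y)|\dd y\le C_*M|t-t'|,\qquad
\int_0^T|w(s,x)-w(s,x')|\dd s\le C_*M|x-x'|;
\]
\item\label{it:A} $\mathcal A_{2T}(w(T))\le C_*$;
\item\label{it:V} $\mathcal V_{2T}(w(T))\le C_*\big(1+\mathcal A_T(w^o)\big)$;
\item\label{it:sup} $\|w(T)\|_{\Lp\infty}\le C_*\big(\mathcal M^{1/3}+M^2\delta^2\big)$, where
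$\displaystyle\mathcal M=\sup_{t\le T,\ |J|\le T}\frac1T\int_J|w(t,x)|^2\dd x$.
\end{enumerate}
\end{theorem}

It is essential that $C_*$ does not depend on $M$. By points~\ref{it:A} and~\ref{it:V}, the bounds $\mathcal A\le C_*$ and $\mathcal V\le C_*(1+C_*)$ reproduce themselves from one step to the next, however much the nodes amplify the waves. To iterate point~\ref{it:sup} as well, we assume that the nodes produce no entropy.
\begin{description}
\item[(E)] On each edge there is a smooth entropy pair $(\eta_e,q_e)$ such that $\eta_e$, $D\eta_e$ and $q_e$ vanish at $\bar u_e$ and $D^2\eta_e(\bar u_e)>0$. At each node, all small traces that obey~\eqref{eq:node} satisfy $\sum\nu\,q_e\le0$, the sum being over the ends at that node.
\end{description}

\begin{theorem}\label{thm:main}
Let {\bf(F)}, {\bf(G)} and {\bf(E)} hold. There are positive $\theta_*$ and $C$ such that every datum with
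\[
\theta=\|w^o\|_{\Lp\infty(\Gamma)}+\|w^o\|_{\Lp2(\Gamma)}\le\theta_*
\]
admits an entropy solution on $[0,+\infty[$. Moreover, for all $t>0$,
\begin{enumerate}
\item $\|w(t)\|_{\Lp\infty}\le C\theta^{2/3}$ and $\|w(t)\|_{\Lp2}\le C\|w^o\|_{\Lp2}$;
\item $\tv(w(t);J)\le C\max\{1,1/t\}$ for every interval $J$ of length at most $1$ in an edge.
\end{enumerate}
\end{theorem}

If all edges are bounded, smallness in $\Lp\infty$ is the only requirement on the datum. In this case the maps $G_a$ together form a map $G$, which sends the values at the ends of the channels to the values at their beginnings. Set
\[
\rho_2=\inf\big\{\|\Delta\,DG(0)\,\Delta^{-1}\|_2:\ \Delta\mbox{ diagonal and positive}\big\},
\]
where $\|\cdot\|_2$ is the Euclidean operator norm.

\begin{theorem}\label{thm:decay}
Let {\bf(F)} and {\bf(G)} hold, let all edges be bounded and let $\rho_2<1$. Then {\bf(E)} holds. Moreover, there is $\gamma>0$ such that the solutions in Theorem~\ref{thm:main} can be chosen to satisfy
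\[
\|w(t)\|_{\Lp\infty}\le C\theta^{2/3}\exp(-\gamma t).
\]
\end{theorem}

The condition $\rho_2<1$ is the one used in~\cite{CBA} for smooth solutions. For solutions with shocks on an interval, \cite{CEGGP} proves decay in the stronger $\BV$ norm, but for small $\BV$ data and under the analogous condition in the $\ell^1$ norm. That condition is more restrictive: for $DG(0)=k\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ it reads $|k|<1/2$, while $\rho_2<1$ reads $|k|<1/\sqrt2$.

\begin{corollary}\label{cor:appl}
Theorem~\ref{thm:main} applies in the following cases.
\begin{enumerate}
\item The gas network~\eqref{eq:gas}--\eqref{eq:bern}, with $p$ as in Theorem~\ref{thm:intro}, near any subsonic solution that is constant in each pipe. At any node, \eqref{eq:bern} may be replaced by prescribing a constant value of $B$.
\item Any finite number of adjacent immiscible fluids in Lagrangian coordinates,
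\[
\partial_t\tau-\partial_xv=0,\qquad\partial_tv+\partial_xp_e(\tau)=0,
\]
with smooth pressure laws such that $p_e'<0$ and $p_e''\neq0$, near rest at a common pressure $\bar p$. Both $p$ and $v$ are continuous at the interfaces. Each outer fluid is unbounded, or ends at a wall $v=0$, or ends at a free boundary $p=\bar p$.
\end{enumerate}
\end{corollary}

No relation is required among the lengths, the sections or the acoustic impedances. On the other hand, we do not prove uniqueness, and we do not treat friction or gravity. Couplings that can create energy, such as equal pressures in a closed network, are covered only by the local result, Theorem~\ref{thm:step}.

\section{Technical Details}\label{sec:TD}

Below, $\{i,j\}=\{1,2\}$. The \emph{size} $\sigma$ of an $i$-wave is the increment of $w_i$ from its left to its right, so that shocks have $\sigma<0$. The \emph{total size} of a set of waves is the sum of the $|\sigma|$. Shock and rarefaction curves have a second order contact~\cite[Chapter~5]{Bressan}. Hence the Lax curves are
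\begin{equation}\label{eq:lax}
\mathcal L_i(w,\sigma)=w+\sigma\,\mathbf e_i+\psi_i(w,\sigma)\,\mathbf e_j,\qquad
\psi_i(w,\sigma)=\varphi_i(w,\sigma)\,\big(\min\{\sigma,0\}\big)^3,
\end{equation}
with $\varphi_i$ smooth.

Entropy pairs are the solutions of $\partial_{w_k}q=\lambda_k\,\partial_{w_k}\eta$ for $k=1,2$. Eliminating $q$ gives a linear equation which expresses $\partial_{w_1}\partial_{w_2}\eta$ through the first derivatives of $\eta$. We solve the Goursat problem for this equation with data $w_i^2$ on the $w_i$ axis and $0$ on the other axis. This yields smooth pairs
\begin{equation}\label{eq:entr}
\eta_{e,i}=w_i^2+\OO(|w|^3),\qquad q_{e,i}=\bar\lambda_i\,w_i^2+\OO(|w|^3).
\end{equation}
Any combination of $\eta_{e,1}$ and $\eta_{e,2}$ with positive coefficients has positive definite Hessian at $\bar u_e$.

\begin{proofof}{Theorem~\ref{thm:step}}
The constants $C$ and those implicit in $\OO$ depend only on $\Gamma$, the $f_e$ and the $G_a$. They do not depend on $M$, $T$, $\delta$ or on the parameter $\epsilon$ below. We take $\delta_M$ so small that $M^2\delta$ is small compared with all these constants.

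\paragraph{Construction of the Approximate Solutions.}
Fix $0<\epsilon<\min\{\delta,T/4\}$. Sampling $w^o$ on a grid of mesh at most $\epsilon$ gives a piecewise constant datum with finitely many jumps, at each of which we solve the Riemann problem. A shock becomes a front with its Rankine--Hugoniot speed. A rarefaction is split into fronts of size at most $\epsilon$, each moving with the characteristic speed of its right state. There are three kinds of \emph{events}.
\begin{itemize}
\item \emph{Interaction.} Two fronts meet inside an edge and we solve the new Riemann problem. An outgoing wave of the same family as an incoming front is kept as one front. An outgoing rarefaction of a new family is split as above.
\item \emph{Absorption.} A front reaches a node $a$ and is removed. Nothing is emitted at this time, so the residual $R_a=\wout_a-G_a(\win_a)$ need not vanish.
\item \emph{Emission.} At the times $0,\epsilon,2\epsilon,\ldots$ the traces at each node are replaced by new ones for which $R_a=0$. They are joined to the old traces by one wave in each leaving channel, and rarefactions are split as above.
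\end{itemize}
The emission is well defined. Let $\sigma$ be the vector of the sizes of the emitted waves. By~\eqref{eq:lax}, the new residual is a $\mathbf C^1$ function of $\sigma$, and its derivative at $\sigma=0$ is diagonal with entries $\pm1$. Thus there is a unique small $\sigma$ for which it vanishes, and
\begin{equation}\label{eq:emit}
\|\sigma\|_1\le2\,\|R_a\|_1 ,
\end{equation}
where $R_a$ is the old residual and $\|\cdot\|_1$ is the $\ell^1$ norm. An absorbed front of size $\sigma$ changes $\|R_a\|_1$ by at most $C_0|\sigma|$, for a suitable $C_0$.

Adjacent rarefaction fronts of the same family diverge, so a collision of three or more fronts involves a shock. We may therefore assume that all interactions are binary, by changing the speeds of the shocks by less than $\epsilon$, and so little that the Lax inequalities remain strict. Simultaneous events are treated one after the other, emissions last. Call $w^\epsilon$ the resulting function.

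There is $C_1\ge1$ such that $\|w^\epsilon\|_{\Lp\infty}$ grows at most by the factor $C_1$ at time $0$ and at any later event time. Choose $K_0\ge1$ with $|G_a(y)|\le K_0|y|$ for small $y$, and set
\[
\kappa=2K_0C_1,\qquad\hd=C_1\kappa\,\delta .
\]
We work at first on a time interval that contains finitely many events and on which
\begin{equation}\label{eq:apriori}
|w^\epsilon|\le\hd .
\end{equation}
There, every front has $|\sigma|\le2\hd$. The speed of an $i$-front is $\bar\lambda_i+\OO(\hd)$, so its modulus lies strictly between $\check\lambda$ and $\hat\lambda$.

\paragraph{Interaction Estimates.}
At an interaction point $P$, let $\sigma_k^+$ be the size of the outgoing $k$-wave and $\sigma_k^-$ the sum of the sizes of the incoming $k$-fronts. Define
\[
E_P=|\sigma_1^+-\sigma_1^-|+|\sigma_2^+-\sigma_2^-| .
\]
The map $(\sigma_1,\sigma_2)\mapsto\mathcal L_2(\mathcal L_1(w,\sigma_1),\sigma_2)$ has a Lipschitz inverse. For incoming fronts $\sigma_1,\sigma_2$ of different families, it follows that
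\[
E_P\le C\big|\mathcal L_1(\mathcal L_2(w,\sigma_2),\sigma_1)-\mathcal L_2(\mathcal L_1(w,\sigma_1),\sigma_2)\big| .
\]
The two compositions differ only in the base points at which $\psi_1$ and $\psi_2$ are evaluated. Since $D_w\psi_k=\OO(|\sigma|^3)$,
\begin{equation}\label{eq:trans}
E_P\le C\big(|\sigma_1|^3|\sigma_2|+|\sigma_2|^3|\sigma_1|\big)\le C\hd^2\,|\sigma_1\sigma_2| .
\end{equation}
For incoming fronts $\sigma',\sigma''$ of the same family $i$ we also use $\partial^2_\sigma\psi_i=\OO(|\sigma|)$, and get
\begin{equation}\label{eq:same}
\begin{aligned}
E_P&\le C\big|\psi_i(w,\sigma')+\psi_i(\mathcal L_i(w,\sigma'),\sigma'')-\psi_i(w,\sigma'+\sigma'')\big|\\
&\le C\,|\sigma'\sigma''|\,\big(|\sigma'|+|\sigma''|\big).
\end{aligned}
\end{equation}

A quadratic potential would bound the sum of the terms~\eqref{eq:same} only by $CM^2\hd$, which is too weak for point~\ref{it:sup}. We measure the fronts instead by
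\[
m(\sigma)=|\sigma|-\frac{|\sigma|^3}{100\,\hd^2}.
\]
For $|\sigma|\le4\hd$, this function is $1$-Lipschitz and increasing in $|\sigma|$, and $|\sigma|/2\le m(\sigma)\le|\sigma|$. Moreover, for $|\sigma'|,|\sigma''|\le2\hd$,
\begin{equation}\label{eq:concave}
m(\sigma')+m(\sigma'')-m(\sigma'+\sigma'')\ge\frac{3}{100\,\hd^2}\,|\sigma'\sigma''|\,\big(|\sigma'|+|\sigma''|\big).
\end{equation}
If the signs agree, this is an equality. If they differ, the left side is at least $\frac12\min\{|\sigma'|,|\sigma''|\}$, which suffices.

\paragraph{The Weighted Functional.}
By a \emph{cone} we mean a set
\[
\{(t,x):\ 0\le t\le T,\ d(x,x_o)<4\hat\lambda T-\hat\lambda t\},\qquad x_o\in\Gamma .
\]
No front enters a cone through its sides. By the choice of $T_*$, each section of a cone is either an interval or a star of segments issuing from one node $a$. The fronts met in each of the estimates below lie in a single cone. Summing over the fronts in the section at time $t$, define
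\[
V=\sum_\alpha K_\alpha\,m(\sigma_\alpha)+4\|R_a\|_1,\qquad
Q=\sum|\sigma_\alpha\sigma_\beta|,\qquad\Upsilon=V+HQ .
\]
The sum in $Q$ is over the pairs formed by a $2$-front and a $1$-front to its right in the same segment. The residual is counted only while $a$ belongs to the section. As in~\cite{CGS}, the weight depends on the direction of the front. If the base of the cone contains a node, then $K_\alpha=K=8C_0+2$ for the fronts moving towards it. In all other cases $K_\alpha=1$.

Before the first emission we have $V\le C_2M$ for a suitable $C_2$, and always $Q\le V^2$. Choose $H=1/(8C_2M)$. Then $\Upsilon\le2C_2M$ initially, and $H\sum|\sigma_\alpha|\le1/2$ whenever $V\le2C_2M$. Assume $\Upsilon\le2C_2M$ before an event, and consider the possible cases.

\smallskip\noindent\emph{Case 1: absorption of a front $\sigma$.} Here $\Delta Q\le0$, so
\[
\Delta\Upsilon\le-K|\sigma|/2+4C_0|\sigma|=-|\sigma| .
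\]

\noindent\emph{Case 2: emission of fronts of total size $s$.} By~\eqref{eq:emit}, $\Delta V\le s-2s$. In particular $V$ decreases, so $H\Delta Q\le s/2$. Hence $\Delta\Upsilon\le-s/2$.

\smallskip\noindent\emph{Case 3: interaction between different families.} By~\eqref{eq:trans},
\[
\Delta\Upsilon\le\big(K+\tfrac12\big)E_P-H|\sigma_1\sigma_2|\le-\frac{E_P}{CM\hd^2}.
\]

\noindent\emph{Case 4: interaction within one family.} By~\eqref{eq:same} and~\eqref{eq:concave},
\[
\Delta\Upsilon\le\big(K+\tfrac12\big)E_P-\frac{E_P}{C\hd^2}\le-\frac{E_P}{2C\hd^2}.
\]

A front or a node that leaves the cone can only lower $\Upsilon$. Thus $\Upsilon$ does not increase. In every cone we obtain
\begin{equation}\label{eq:totals}
\sup_t\sum_\alpha|\sigma_\alpha|+\sum_{\mathrm{absorbed}}|\sigma|+\sum_{\mathrm{emitted}}|\sigma|\le CM,
\qquad\sum_PE_P\le CM^2\hd^2 .
\end{equation}

Let $y$ be a Lipschitz curve in an edge, which is either vertical or has speed $\bar\lambda_i+\OO(\hd)$. Then, within a cone,
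\begin{equation}\label{eq:flux}
\mbox{the $j$-fronts that cross $y$ have total size at most }CM .
\end{equation}
Indeed, they all cross in the same direction. The total size of the $j$-fronts upstream of $y$ drops by $|\sigma|$ at each crossing, and it grows only through emissions and through the amounts $E_P$. So~\eqref{eq:flux} follows from~\eqref{eq:totals}.

A rarefaction front is born with size at most $\epsilon$. By~\eqref{eq:same} it does not grow when it meets a shock of its own family, and two shocks of one family merge into a shock. By~\eqref{eq:trans}, crossing a front $\sigma$ of the other family multiplies the size of any front by $1+\OO(\hd^2|\sigma|)$. In view of~\eqref{eq:flux}, all rarefaction fronts have size at most $\epsilon\exp(CM\hd^2)\le2\epsilon$.

\paragraph{Backward Characteristics and the Amplitude.}
An \emph{$i$-curve} is traced backward in time from a point off the fronts, until it reaches $t=0$ or a node, by the following rules.
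\begin{itemize}
\item It moves with speed $\lambda_i(w^\epsilon)$ and crosses the $j$-fronts. By the Lax inequalities, it moves away from adjacent $i$-shocks.
\item If it reaches an $i$-rarefaction front, it follows this front without crossing it. We record the side on which it lies, and the value of $w^\epsilon$ along the curve is the state on that side.
\item If it reaches an interaction point with incoming $i$-fronts, it continues on the same side of all of them as it was of the outgoing $i$-front. It takes the left side if there is no outgoing $i$-front. If there is no incoming $i$-front, it simply goes on.
\end{itemize}
Thus an $i$-curve $y$ is polygonal, no $i$-front crosses it, and $\dot y=\lambda_i(w^\epsilon)+\OO(\epsilon)$. Two $i$-curves that meet with no $i$-front between them coincide from then on, so $i$-curves remain ordered.

Along an $i$-curve, $w^\epsilon_i$ changes by $\OO(|\sigma|^3)$ across a $j$-front $\sigma$, and by a further $\OO(E_P)$ at an interaction point $P$ on the curve. By~\eqref{eq:totals} and~\eqref{eq:flux},
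\begin{equation}\label{eq:along}
\mbox{the oscillation of $w_i^\epsilon$ along an $i$-curve is at most }CM^2\hd^2 .
\end{equation}
Suppose that the curve reaches a node $a$ at a time $t'>0$. Then there is an emission time $t''\in[t'-\epsilon,t']$ such that the value at the end of the curve satisfies
\begin{equation}\label{eq:through}
|w_i^\epsilon|\le K_0\,|\win_a(t''+)|+CM\hd^2 .
\end{equation}
To see this, recall that~\eqref{eq:node} holds just after each emission. Until the next one, the trace of $w_i^\epsilon$ in a leaving channel changes only by $\OO(|\sigma|^3)$ for each absorbed front $\sigma$. This proves~\eqref{eq:through} if $t'$ is not an emission time. If it is, the value on the curve lies between the old and the new trace, up to $\OO(\hd^3)$, and the same argument applies to each of these.

Now follow the arriving channels backward from $a$, starting just after $t''$. Their curves reach $t=0$ before meeting another node. By~\eqref{eq:along} and~\eqref{eq:through}, every value of $w^\epsilon$ therefore satisfies
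\[
|w^\epsilon|\le K_0C_1\delta+CM^2\hd^2\le\kappa\delta .
\]
If this bound holds before an event time, then~\eqref{eq:apriori} holds up to the next event time, and hence so does the bound itself. By induction, it holds as long as events do not accumulate.

\paragraph{Finiteness of the Number of Events.}
We argue as in~\cite{AG,CGS}; the discrete emission times remove any difficulty at the nodes. Suppose that events first accumulate at $t_\infty\le T$. Shortly before $t_\infty$ there are no emissions. An interaction at which a rarefaction is split has $E_P>\epsilon$. Finitely many cones cover the support of $w^\epsilon$, so by~\eqref{eq:totals} there are finitely many such interactions. After the last one, the number of fronts does not increase, and so it is eventually constant. From then on there are no absorptions, and each interaction produces a $1$-front on the left and a $2$-front on the right.

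In an edge with infinitely many interactions, let $x_1(t)\le\dots\le x_n(t)$ be the positions of the fronts. These are Lipschitz functions. Take a maximal run $k<k+1<\dots<l$ such that each pair of neighbours in it interacts infinitely often. Then $x_l-x_k\to0$ as $t\to t_\infty$. By maximality, $x_k$ is eventually always a $1$-front and $x_l$ is always a $2$-front. Hence the nonnegative function $x_l-x_k$ is eventually strictly increasing, a contradiction.

Thus $w^\epsilon$ is defined on $[0,T]$, and all the estimates above hold there.

\paragraph{Spreading of Rarefactions.}
Set
\[
r=\frac{\check\lambda T}{4},\qquad h=\frac{r}{2\hat\lambda},
\]
so that $T/h$ is a constant, $h\le T/8$ and $\hat\lambda h+h\le r$. Let $J$ be an interval with $|J|\le T$ in an edge $e$, at distance greater than $\hat\lambda h$ from the beginning of the channel $(e,i)$, if it has one. We claim that for $t\in[h,T]$ and for all points $x_0<\dots<x_N$ of $J$ off the fronts,
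\begin{equation}\label{eq:oleinik}
\sum_{k=1}^N\big[w_i^\epsilon(t,x_k)-w_i^\epsilon(t,x_{k-1})\big]_+\le C\Big(\frac{|J|}{h}+M^2\hd^2+N\epsilon\Big).
\end{equation}

The $i$-curve $y_k$ from $(t,x_k)$ is defined on $[t-h,t]$. Among the fronts lying between $y_{k-1}$ and $y_k$ at time $s$, let
\begin{itemize}
\item $\Sigma_k(s)$ and $\Sigma'_k(s)$ be the signed sums of the sizes of the $i$-fronts and of the $j$-fronts;
\item $U_k(s)$ be the total size of the $j$-fronts;
\item $S_k(s)$ be the sum of $|\sigma|^3$ over the fronts of both families.
\end{itemize}
At $s=t$ these are understood as left limits. By~\eqref{eq:lax}, the increments of $w^\epsilon_i$ and of $w^\epsilon_j$ from $y_{k-1}$ to $y_k$ are $\Sigma_k+\OO(S_k)$ and $\Sigma'_k+\OO(S_k)$. We have
\begin{equation}\label{eq:three}
\sum_k\tv(\Sigma_k)\le CM^2\hd^2,\qquad
\sum_kS_k\le CM\hd^2,\qquad
\int_{t-h}^t\sum_kU_k\dd s\le CM\big(|J|+\hd h\big).
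\end{equation}
The first bound holds because no $i$-front crosses the curves. The $\Sigma_k$ therefore change only at interaction points $P$, by at most $E_P$ altogether. The second bound follows from~\eqref{eq:totals}. For the third, note that $y_N-y_0\le|J|+C\hd h$, and that the speed of a $j$-front relative to $y_0$ is bounded away from zero. Apply~\eqref{eq:flux} to the curves $y_0+\xi$ and integrate over $0\le\xi\le|J|+C\hd h$.

Let $z_k=y_k-y_{k-1}$ and $\beta=\partial_{w_j}\lambda_i(0)$. By the mean value theorem,
\[
\dot z_k=g_k\,\Sigma_k+\beta\,\Sigma'_k+\OO\big(\hd U_k+S_k+\epsilon\big),
\]
where $g_k(s)$ is an average of $\partial_{w_i}\lambda_i$, so that $1/C\le g_k\le C$. We remove the term $\beta\Sigma_k'$ with a linearized form of Lax's integrating factor~\cite{Lax}. Call $\omega_k$ the value of $w_j^\epsilon$ along $y_{k-1}$, and $[w_j^\epsilon]_\alpha$ its jump across the front located at $x_\alpha$. Summing over the fronts between the two curves,
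\[
\begin{aligned}
\frac{\mathrm d}{\mathrm ds}\int_{y_{k-1}}^{y_k}w_j^\epsilon\dd x
&=\omega_k\,\dot z_k+\sum_\alpha(\dot y_k-\dot x_\alpha)\,[w^\epsilon_j]_\alpha\\
&=\omega_k\,\dot z_k+(\bar\lambda_i-\bar\lambda_j)\,\Sigma'_k+\OO\big(\hd U_k+S_k\big).
\end{aligned}
\]
Put $b=\beta/(\bar\lambda_i-\bar\lambda_j)$ and $Z_k=\int_{y_{k-1}}^{y_k}(1-b\,w_j^\epsilon)\dd x$. This function is Lipschitz, it satisfies $0\le Z_k\le2z_k$, and
\[
\dot Z_k=(1-b\,\omega_k)\,g_k\,\Sigma_k+\OO\big(\hd U_k+S_k+\epsilon\big).
\]
On $[t-h,t]$ we have $\Sigma_k\ge\Sigma_k(t)-\tv(\Sigma_k)$. If the right side is positive, integrating the last identity gives
\[
\Sigma_k(t)\le\tv(\Sigma_k)+\frac Ch\Big(x_k-x_{k-1}+\int_{t-h}^t\big(\hd U_k+S_k+\epsilon\big)\dd s\Big).
\]
Otherwise this inequality is trivial. Summing over $k$, and using~\eqref{eq:three} and $M\hd\le1$, we obtain~\eqref{eq:oleinik}.

\paragraph{Passage to the Limit.}
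By~\eqref{eq:apriori} and~\eqref{eq:totals}, $w^\epsilon$ satisfies point~\ref{it:rough} and the first estimate in point~\ref{it:lip}. The fronts have speeds bounded away from zero. Hence, integrating~\eqref{eq:flux} over the vertical lines between $x$ and $x'$, we get the second estimate in point~\ref{it:lip}, including for the traces at the ends.

The supports lie in a fixed compact set. By Helly's theorem, along a sequence $\epsilon\to0$ the functions $w^\epsilon$ converge in $\mathbf C^0([0,T];\Lp1)$ to some $w$, and $w^\epsilon(T)\to w(T)$ a.e. The limit satisfies points~\ref{it:rough} and~\ref{it:lip}. Each front contributes an error $\OO(\epsilon|\sigma|)$ to the equations and to the entropy inequality for $\eta_{e,1}+\eta_{e,2}$. So $w$ is an entropy solution inside the edges, as in~\cite[Chapter~7]{Bressan}.

The traces are handled as in~\cite{CGS}. For a.e.~$x>0$,
\[
\int_0^T|w^\epsilon(t,0+)-w(t,0+)|\dd t\le CMx+\int_0^T|w^\epsilon(t,x)-w(t,x)|\dd t .
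\]
Averaging over small $x$ shows that the traces converge in $\Lp1$, and the same holds at right ends. The residual $R_a$ is bounded by $C_0$ times the total size absorbed since the last emission, so $\int_0^T\|R_a\|_1\dd t\le CM\epsilon$. Therefore $w$ satisfies~\eqref{eq:node}.

\paragraph{Points~\ref{it:A} and~\ref{it:V}.}
Let $\epsilon\to0$ in~\eqref{eq:oleinik} at $t=T$, keeping $N$ and the points $x_k$ fixed; almost every choice of these points is admissible. The total variation is at most twice the positive variation plus the oscillation. Hence
\begin{equation}\label{eq:far}
\tv(w_i(T);J)\le C
\end{equation}
for all $J$ with $|J|\le T$ at distance greater than $r$ from the beginning of the channel. This proves point~\ref{it:A}.

For point~\ref{it:V} it remains to consider the interval of length $2r$ at the beginning of a channel that leaves a node $a$. The fronts of this channel are faster than $\check\lambda$, so none of them enters the region $d(x,a)<\check\lambda t$ from outside. Since $2r<\check\lambda T$, the variation of $w_i^\epsilon(T)$ on our interval is at most the total size emitted at $a$, plus $CM^2\hd^2$. By~\eqref{eq:emit},
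\[
\sum_{\mathrm{emitted}}|\sigma|\le C\delta+2C_0\sum_{\mathrm{absorbed}}|\sigma| .
\]
No front enters the region $d(x,a)<\hat\lambda(T-t)$ through its sides. So the absorbed total is at most $\sum E_P$ plus the initial total size, in this region, of the fronts moving towards $a$. By~\eqref{eq:lax}, the $k$-wave issuing from an initial jump $[w]$ has size $[w_k]+\OO(\hd^2|[w]|)$. Therefore
\[
\sum_{\mathrm{absorbed}}|\sigma|\le\mathcal A_T(w^o)+CM^2\hd^2 .
\]
Point~\ref{it:V} follows from these bounds, from~\eqref{eq:far} and from the lower semicontinuity of the total variation.

\paragraph{Point~\ref{it:sup}.}
Define $\mathcal M_\epsilon$ as $\mathcal M$, with $w^\epsilon$ in place of $w$. Then $\mathcal M_\epsilon\to\mathcal M$ and $\mathcal M_\epsilon\le\hd^2<1$. Call a point \emph{inner} if its distance from all nodes exceeds $r$. Let $t\in[h,T]$, let $x$ be inner and off the fronts, and let $0<\xi\le h$. We apply~\eqref{eq:oleinik} with $N=1$ to $[x',x]$ and average over $x'\in\left]x-\xi,x\right[$. By the Cauchy--Schwarz inequality,
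\[
w_i^\epsilon(t,x)\le\Big(\frac{T\mathcal M_\epsilon}{\xi}\Big)^{1/2}+C\Big(\frac\xi h+M^2\hd^2+\epsilon\Big).
\]
Averaging on the right of $x$ gives the same bound for $-w_i^\epsilon(t,x)$. With $\xi=h\,\mathcal M_\epsilon^{1/3}$ (the case $\mathcal M_\epsilon=0$ being trivial), we get
\begin{equation}\label{eq:inner}
|w^\epsilon(t,x)|\le C\big(\mathcal M_\epsilon^{1/3}+M^2\hd^2+\epsilon\big).
\end{equation}

Now let $d(x,a)\le r$ for some node $a$, and follow the $i$-curve from $(T,x)$. If its channel arrives at $a$, the curve moves away from $a$. At times close to $h$ it lies at inner points, because $\check\lambda(T-h)>r$. If its channel leaves $a$, the curve reaches $a$ at a time $t'\ge3T/4$, and~\eqref{eq:through} holds with $t''>T/2$. The curves of the arriving channels that start just after $t''$ lie at inner points at times close to $h$, because $\check\lambda(T/2-h)>r$.

In both cases, \eqref{eq:along} and~\eqref{eq:through} extend~\eqref{eq:inner} to the point $(T,x)$, with a larger $C$. Letting $\epsilon\to0$ proves point~\ref{it:sup}.
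\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
Constants may now depend also on the entropies in {\bf(E)}. For small $w$, the entropy $\eta_e$ is comparable to $|w|^2$, and $|q_e|\le\Lambda\eta_e$ for some $\Lambda$. We may assume $\theta>0$.

\paragraph{Entropy Estimates.}
Let $w$ be a compactly supported entropy solution of small amplitude and bounded variation. Let $\phi\ge0$ be Lipschitz on $[0,t]\times\Gamma$, and so continuous at the nodes. We add the entropy inequalities on the edges. By {\bf(E)} the terms at the nodes have a favourable sign, so that
\[
\int_\Gamma(\eta\phi)(t)\dd x\le\int_\Gamma(\eta\phi)(0)\dd x+\int_0^t\!\!\int_\Gamma\big(\eta\,\partial_t\phi+q\,\partial_x\phi\big)\dd x\dd s .
\]
Take first $\phi=1$, and then $\phi=\chi(d(x,x_o)+\Lambda s)$ with $x_o\in J$ and $\chi$ a nonincreasing cutoff. This gives
\begin{equation}\label{eq:L2}
\int_\Gamma\eta(t)\dd x\le\int_\Gamma\eta(0)\dd x,\qquad
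\int_J|w(t)|^2\dd x\le C\,(|J|+t)\,\|w(0)\|_{\Lp\infty}^2 .
\end{equation}

\paragraph{Iteration.}
Assume first that $w^o$ is piecewise constant, with compact support and finitely many jumps. Set $M=C_*(1+C_*)$. Choose $T_0=2^{-n}T_*$ so small that $\mathcal V_{T_0}(w^o)\le M$ and $\mathcal A_{T_0}(w^o)=0$, and define
\[
T_{k+1}=\min\{2T_k,T_*\},\qquad t_0=0,\qquad t_{k+1}=t_k+T_k .
\]
If $T_k<T_*$, then $t_{k+1}\le2T_k$. Consider a solution as above on $[0,t_{k+1}]$, and let $\mathcal M_k$ be the quantity $\mathcal M$ for the step $[t_k,t_{k+1}]$. Using the second bound in~\eqref{eq:L2} when $T_k<T_*$ and the first when $T_k=T_*$, we find
\begin{equation}\label{eq:Mk}
\mathcal M_k\le C_3\,\theta^2,
\end{equation}
with $C_3\ge1$ independent of $k$ and $n$.

Put $\delta=2C_*(C_3\theta^2)^{1/3}$. Choose $\theta_*$ so small that $\theta\le\delta\le\delta_M$, that $2C_*M^2\delta\le1$, and that~\eqref{eq:L2} applies to solutions of amplitude at most $C_*\delta$. We claim that the solution can be constructed up to each time $t_k$, with
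\[
\|w(t_k)\|_{\Lp\infty}\le\delta,\qquad\mathcal V_{T_k}(w(t_k))\le M,\qquad\mathcal A_{T_k}(w(t_k))\le C_* .
\]
This holds for $k=0$. If it holds for $k$, Theorem~\ref{thm:step} extends the solution to $t_{k+1}$. Its points~\ref{it:A} and~\ref{it:V} give the last two bounds for $k+1$. Its point~\ref{it:sup} and~\eqref{eq:Mk} give
\[
\|w(t_{k+1})\|_{\Lp\infty}\le\delta/2+C_*M^2\delta^2\le\delta .
\]
The solution is thus global. Since $T_k\ge\min\{t/2,T_*\}$ for $t\in[t_k,t_{k+1}]$, the estimates in the statement follow from~\eqref{eq:L2} and from point~\ref{it:rough} of Theorem~\ref{thm:step}.

\paragraph{Bounded Data.}
For a general $w^o$, averaging on grids and truncating gives piecewise constant data $w^{o,l}$ as above. They converge to $w^o$ in $\Lp2$, and their $\Lp\infty$ and $\Lp2$ norms do not exceed those of $w^o$. The corresponding solutions satisfy the estimates in the statement, and the two Lipschitz estimates of Theorem~\ref{thm:step}, uniformly in $l$ on compact subsets of $t>0$. Hence a subsequence converges in $\mathbf C^0_{\mathrm{loc}}(\left]0,+\infty\right[;\Lp1_{\mathrm{loc}})$. The traces converge too, by the argument used above. The limit $w$ satisfies conditions 1--3 of Definition~\ref{def:sol} and the stated estimates.

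It remains to prove continuity at $t=0$. The weak formulation and the $\Lp2$ bound show that $u(t)-u^o\to0$ weakly in $\Lp2$ as $t\to0$. By Fatou's lemma, $\int_\Gamma\eta(u(t))\dd x\le\int_\Gamma\eta(u^o)\dd x$. Uniform convexity then gives
\[
\|u(t)-u^o\|_{\Lp2}^2\le-C\int_\Gamma D\eta(u^o)\,\big(u(t)-u^o\big)\dd x .
\]
The right side tends to zero, because $D\eta(u^o)\in\Lp2$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:decay}}
There are a positive diagonal matrix $\Delta=\mathrm{diag}(\Delta_{e,i})$ and $\mu\in\left]0,1/2\right[$ such that $\|\Delta G(y)\|_2^2\le(1-2\mu)\|\Delta y\|_2^2$ for small $y$. The same inequality holds for each $G_a$, by taking $y$ supported on the channels that arrive at $a$. In view of~\eqref{eq:entr}, condition {\bf(E)} holds with $\eta_e=\sum_i\Delta_{e,i}^2\,\eta_{e,i}/|\bar\lambda_i|$.

Let $\zeta_{e,i}(x)$ be affine, equal to $\Delta_{e,i}^2/|\bar\lambda_i|$ at the beginning of the channel and to $1-\mu$ times this value at its end. On each edge, $\sum_i\zeta_{e,i}(x)\,\eta_{e,i}$ is a combination of two fixed strictly convex entropies, with the nonnegative coefficients $x/\ell_e$ and $1-x/\ell_e$. Hence, for the solutions with piecewise constant data constructed above, the function $F(t)=\sum_{e,i}\int\zeta_{e,i}\,\eta_{e,i}\dd x$ satisfies
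\[
\begin{aligned}
F'\le{}&\|\Delta G(y)\|_2^2-(1-\mu)\|\Delta y\|_2^2+C|y|^3\\
&-\sum_{e,i}\frac{\mu\,\Delta_{e,i}^2}{\ell_e}\int w_i^2\dd x+C\int_\Gamma|w|^3\dd x
\end{aligned}
\]
in distributions, where $y$ is the vector of the arriving traces. For small amplitude, this gives $F'\le-3\gamma F$ for some $\gamma>0$. Since $F$ is comparable to $\|w\|_{\Lp2}^2$, we can improve~\eqref{eq:Mk} to
\[
\mathcal M_k\le C_3\,\theta^2\exp(-3\gamma t_{k+1}),
\]
with a larger $C_3$. We now repeat the iteration, using $\delta_k=\delta\exp(-\gamma t_k)$ in place of $\delta$ at step $k$. It closes provided $2C_*M^2\delta\exp(\gamma T_*)\le1$. The resulting bound passes to the limit for general data.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:appl}}
In both cases {\bf(F)} holds and exactly one family leaves each end. At each node there are as many scalar conditions as ends.

In case~1, let $W=\frac12\rho v^2+P(\rho)$, and denote the values of the steady flow by bars. The functions $W$, $\rho$ and $v$ are entropies of~\eqref{eq:gas}, with fluxes $\rho vB$, $\rho v$ and $B$. Therefore
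\[
\eta_e=A_e\big(W-\bar W-\bar B\,(\rho-\bar\rho)-\bar\rho\bar v\,(v-\bar v)\big),\qquad
q_e=A_e\,(\rho v-\bar\rho\bar v)(B-\bar B)
\]
form an entropy pair. Since $\partial_\rho W=B$ and $\partial_vW=\rho v$, the gradient of $\eta_e$ vanishes at the steady state. Its Hessian in the variables $(\rho,v)$ is
\[
A_e\begin{pmatrix}p'/\rho&v\\ v&\rho\end{pmatrix},
\]
which is positive definite at subsonic states. At a node, $B-\bar B$ has the same value at all ends. Either this value is zero, or $\sum\nu A_e(\rho v-\bar\rho\bar v)=0$. So $\sum\nu q_e=0$, as required in {\bf(E)}.

To write the conditions in the form~\eqref{eq:node}, consider a solution of the linearized conditions with $\win_a=0$. The same computation shows that the quadratic part of $\sum\nu q_e$ vanishes on it. At each end, the perturbation lies along the eigenvector of the leaving family $i$. If $\tilde\rho$ is its density component, the quadratic part of $\nu q_e$ equals
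\[
A_e\,\bar\lambda_i^2\,\sqrt{p'(\bar\rho)}\;\tilde\rho^{\,2}/\bar\rho .
\]
Hence $\wout_a=0$, and the implicit function theorem gives {\bf(G)}.

In case~2, take
\[
\eta_e=\frac{v^2}{2}+\int_{\bar\tau_e}^{\tau}\big(\bar p-p_e(s)\big)\dd s,\qquad q_e=\big(p_e(\tau)-\bar p\big)\,v .
\]
Again $\sum\nu q_e=0$ at each node. Along the eigenvector of the leaving family, the quadratic part of $\nu q_e$ is $|\bar\lambda_i|^3\,\tilde\tau^2$, and {\bf(G)} follows in the same way.
\end{proofof}

{\small
\begin{thebibliography}{99}

\bibitem{Amadori} D.~Amadori. Initial-boundary value problems for nonlinear systems of conservation laws. \emph{NoDEA Nonlinear Differential Equations Appl.}, 4:1--42, 1997.

\bibitem{ABCD1} D.~Amadori, P.~Baiti, A.~Corli, and E.~Dal Santo. Global existence of solutions for a multi-phase flow: a bubble in a liquid tube and related cases. arXiv:1509.02766.

\bibitem{ABCD2} D.~Amadori, P.~Baiti, A.~Corli, and E.~Dal Santo. Global existence of solutions for a multi-phase flow: a drop in a gas-tube. arXiv:1509.02771.

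\bibitem{AG} D.~Amadori and G.~Guerra. Global BV solutions and relaxation limit for a system of conservation laws. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 131:1--26, 2001.

\bibitem{BCH} G.~Bastin, J.-M. Coron, and A.~Hayat. Global boundary stabilization of 1d systems of scalar conservation laws. arXiv:2604.05054.

\bibitem{BCM} S.~Bianchini, R.~M. Colombo, and F.~Monti. $2\times2$ systems of conservation laws with $L^\infty$ data. \emph{J. Differential Equations}, 249:3466--3488, 2010.

\bibitem{Bressan} A.~Bressan. \emph{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}. Oxford University Press, 2000.

\bibitem{BCGHP} A.~Bressan, S.~\v{C}ani\'c, M.~Garavello, M.~Herty, and B.~Piccoli. Flows on networks: recent results and perspectives. \emph{EMS Surv. Math. Sci.}, 1:47--111, 2014.

\bibitem{CDGM} G.~M. Coclite, N.~De Nitti, M.~Garavello, and F.~Marcellini. Feedback stabilization for entropy solutions of a $2\times2$ hyperbolic system of conservation laws at a junction. arXiv:2407.21137.

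\bibitem{CG} R.~M. Colombo and M.~Garavello. On the Cauchy problem for the $p$-system at a junction. \emph{SIAM J. Math. Anal.}, 39:1456--1471, 2008.

\bibitem{CGS} R.~M. Colombo, G.~Guerra, and V.~Schleper. The compressible to incompressible limit of 1D Euler equations: the non smooth case. arXiv:1308.4109.

\bibitem{CHS} R.~M. Colombo, M.~Herty, and V.~Sachers. On $2\times2$ conservation laws at a junction. \emph{SIAM J. Math. Anal.}, 40:605--622, 2008.

\bibitem{CM} R.~M. Colombo and F.~Marcellini. Smooth and discontinuous junctions in the $p$-system. arXiv:0909.1980.

\bibitem{CBA} J.-M. Coron, G.~Bastin, and B.~d'Andr\'ea-Novel. Dissipative boundary conditions for one-dimensional nonlinear hyperbolic systems. \emph{SIAM J. Control Optim.}, 47:1460--1498, 2008.

\bibitem{CEGGP} J.-M. Coron, S.~Ervedoza, S.~S. Ghoshal, O.~Glass, and V.~Perrollaz. Dissipative boundary conditions for $2\times2$ hyperbolic systems of conservation laws for entropy solutions in BV. \emph{J. Differential Equations}, 262:1--30, 2017.

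\bibitem{Dafermos} C.~M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. Springer, fourth edition, 2016.

\bibitem{GL} J.~Glimm and P.~D. Lax. \emph{Decay of Solutions of Systems of Nonlinear Hyperbolic Conservation Laws}. Mem. Amer. Math. Soc. 101, 1970.

\bibitem{GH} M.~Gugat and M.~Herty. Modeling, control and numerics of gas networks. arXiv:2010.02743.

\bibitem{Holle} Y.~Holle. Kinetic relaxation to entropy based coupling conditions for isentropic flow on networks. \emph{J. Differential Equations}, 269:1192--1225, 2020.

\bibitem{HHW} Y.~Holle, M.~Herty, and M.~Westdickenberg. New coupling conditions for isentropic flow on networks. arXiv:2004.09184.

\bibitem{Lax} P.~D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5:611--613, 1964.

\bibitem{Reigstad} G.~A. Reigstad. Existence and uniqueness of solutions to the generalized Riemann problem for isentropic flow. \emph{SIAM J. Appl. Math.}, 75:679--702, 2015.

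\end{thebibliography}
}

\end{document}
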